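\documentclass[10pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{Theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{dem}{\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname{av}}

\begin{document}
\title{\bf Locating a quantum change point with a bounded quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}: We consider a stream of $n$ qubits whose state switches, at an unknown time, from $\ket0$ to a state $\ket\phi$ with overlap $c$. A detector reads the stream once and must find the time of the change. It has an unlimited classical memory and a quantum memory of dimension $D$. With $\eps=1-c^2$, we show that the best probability of success has order
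$1/n+\eps\min\{D,\log^2(2\min\{n,1/\eps\})\}$,
uniformly in $n$, $c$ and $D$. For a long stream and a weak change, it follows that $2\log_2\log(1/\eps)+O(1)$ memory qubits are necessary and sufficient to reach any fixed fraction, smaller than one, of the performance of the best collective measurement. An explicit procedure is asymptotically as good as that measurement as soon as $D/\log^2(1/\eps)\to\infty$. For a fixed large $D$, our bounds agree asymptotically up to a factor two.

\section{Introduction}

A source of particles may drift out of its nominal state, and one then wants to know which of the emitted particles can still be used. This is the quantum form of the change point problem, whose classical study goes back to Page \cite{Page}. In the quantum form, the answer depends on what the detector is able to store.

Akimoto and Hayashi \cite{AH} treated unknown states and two possible positions of the change. Sent\'{\i}s {\it et al.} \cite{S16} introduced the problem studied here, with known pure states and an arbitrary position, and computed the asymptotic performance of the best collective measurement. They compared it with procedures that measure the particles individually, and found a gap numerically: by simulation for a greedy procedure, and by semidefinite programming for all local procedures when $n\le7$. Identification without error was studied in \cite{S17,S18}, and quickest detection by Fanizza {\it et al.} \cite{FHC}.

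These works leave open how large a quantum memory the collective advantage requires. The general method of Blume-Kohout {\it et al.} \cite{BCZ} discriminates $n$ pure product states optimally with a memory of dimension $n$, that is, with $\log_2 n$ qubits. Lower bounds on quantum memory are known for various learning and estimation tasks (see Chen {\it et al.} \cite{CCHL}, Tao and Shen \cite{TS}). For the change point problem we know of no published bound that limits a detector with even one memory qubit. The present work determines the whole trade-off between memory and accuracy, up to universal constants.

Let $n\ge2$ and let $\ket0,\ket\phi\in\C^2$ be unit vectors with $\langle0|\phi\rangle=c\in(0,1)$. Write
$$\eps=1-c^2,\qquad \ket0=c\ket\phi+\sqrt\eps\,\ket\chi,\qquad \langle\chi|\phi\rangle=0 .$$
The source emits one of the states
\begin{equation}\label{model}
\psi_j=\ket0^{\otimes j}\otimes\ket\phi^{\otimes(n-j)},\qquad j=0,\dots,n-1,
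\end{equation}
each with probability $1/n$, and the detector must output $j$. Denote by $P_\infty(n,c)$ the best probability of success over all measurements on the $n$ particles. It is proved in \cite[Eq.~(1)]{S16} that
$$p_\infty(c):=\lim_{n\to\infty}P_\infty(n,c)=\frac{4\eps}{\pi^2}\Big(\int_0^{\pi/2}\frac{du}{\sqrt{1-c^2\sin^2u}}\Big)^2 .$$
The integral equals $\frac12\log(1/\eps)+O(1)$ as $c\to1$. Hence
\begin{equation}\label{coll}
p_\infty(c)\sim\frac{\eps\,\ell^2}{\pi^2}\quad(c\to1),\qquad\text{where }\ \ell:=\log(1/\eps).
\end{equation}
Measuring each particle in a fixed basis already gives a success probability of $\eps$. What is at stake is therefore the factor $\ell^2$.

We show that a memory of dimension $D$ gains a factor of order $\min\{D,\ell^2\}$, and no more. The basic idea of our procedure is to compare the averages of neighbouring sub-blocks at every scale, and to add these comparisons coherently over the order $\ell$ scales. Done directly, this would store a whole block, whose length is a power of $1/\eps$. We show that it is enough to keep order $\ell$ candidate positions at each scale. The others are removed by measurements which leave the remaining candidates coherent. The converse rests on a maximal inequality, which expresses that a memory of dimension $D$ cannot usefully follow more than $2D+1$ candidates at a time.

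In Section 2 we define the class of procedures, give examples and construct our procedures. In Section 3 we state the results. Section 4 contains some comparisons, and the proofs are given in Section 5.

\section{Assumptions and procedures}

\subsection{The class of procedures with memory $D$}

Let $D\ge1$ be an integer. A \emph{procedure with memory $D$} starts with a fixed state in $\C^D$ and reads the particles in the order of their emission. At each step it applies a quantum instrument from $\C^D\otimes\C^2$ (memory and new particle) to $\C^D$. The instrument has finitely many outcomes and may depend on all the previous outcomes. After step $n$ the memory is measured, and $j$ is guessed from the whole record.

Only the quantum system carried from one step to the next is restricted. The classical memory and the computations within a step are free. This is the persistent memory model, as used for instance in \cite{TS}. A memory of $q$ qubits corresponds to $D=2^q$. We denote by $P_D(n,c)$ the supremum of the probability of success over this class, and we set
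$$\underline p_D(c)=\liminf_{n\to\infty}P_D(n,c),\qquad \overline p_D(c)=\limsup_{n\to\infty}P_D(n,c).$$

\subsection{Examples}

\begin{enumerate}
\item \emph{No quantum memory.} The case $D=1$ consists of the adaptive online procedures. One of them \cite{S16} measures each particle in a basis containing $\ket0$, and places the change at the first outcome orthogonal to $\ket0$. It succeeds with probability at least $\eps$ for every $j$. A blind guess succeeds with probability $1/n$. Thus
\begin{equation}\label{basic}
P_D(n,c)\ge\max\{\eps,1/n\}\qquad\text{for all } D\ge1 .
\end{equation}
\item \emph{Collective measurements.} A memory of dimension $2^n$ can store the whole stream, so $P_D(n,c)=P_\infty(n,c)$ for $D\ge 2^n$. By \cite{BCZ}, $D\ge n$ is enough.
\end{enumerate}

\subsection{Construction of the procedures}\label{constr}

Our procedures are obtained from classical algorithms of the following kind. A \emph{linear scheme of length $N$ and width $w$} reads real numbers $g_1,\dots,g_N$ and keeps a vector $v_t\in\R^w$, with $v_0=0$. At step $t$ it draws a random element $y_t$ of a finite set, with a law which does not depend on the input, and computes
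$$v_t=T_t(v_{t-1},g_t)\in\R^w,\qquad o_t=O_t(v_{t-1},g_t)\in\R^N .$$
The maps $T_t$ and $O_t$ are linear, may depend on $y_1,\dots,y_t$, and must satisfy
\begin{equation}\label{contr}
\E\big[\|T_t(v,g)\|^2+\|O_t(v,g)\|^2\ \big|\ y_1,\dots,y_{t-1}\big]\le\|v\|^2+g^2\quad\text{for all }(v,g).
\end{equation}
We call $o_t(j)$ the output with label $j$. Let $\sigma_j=\sum_t\E\,o_t(j)^2$, computed for the input $g_t=\one_{\{t\le j\}}$. The \emph{gain} of the scheme is
$$\Gamma=\frac1N\sum_{j=1}^N\sigma_j .$$
Lemma \ref{lift} turns such a scheme into a procedure with memory $w+1$, whose success probability is close to $\eps\Gamma$ when $N\eps$ is small and $n$ is large.

We use two schemes. In both, $M\ge4$ is an integer and $N=M^L$. For $0\le k\le L$, the set $\{1,\dots,N\}$ is cut into consecutive \emph{blocks of level $k$}, of length $M^k$. A block of level $k\ge1$ has $M$ \emph{children} of level $k-1$.

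\medskip\noindent{\bf Scheme A (coherent comparisons with thinning).}
Let $L\ge1$ and $K=M^r$ with an integer $r\ge1$. Let $H$ be the cyclic Hilbert transform on $\R^M$:
$$(Ha)_i=\sum_{i'=0}^{M-1}\kappa(i-i')\,a_{i'},\qquad \kappa(x)=\frac2M\sum_{1\le p<M/2}\sin\frac{2\pi px}{M}.$$
Its Fourier multiplier has modulus at most one and vanishes at the frequency zero. So $H$ is a contraction, it annihilates constant vectors, and each $Ha$ has zero sum.

Once a block $I$ of level $k$ has been read, the scheme holds a \emph{summary} $(a_I,S_I,U_I)$ of it. Here $a_I$ is the average of the input on $I$. The set $S_I\subset I$ has exactly one point in each sub-block of level $\max\{k-r,0\}$, and it depends only on the random draws. The function $U_I:S_I\to\R$ has zero sum. The pair $(a_I,U_I)$ is stored as a vector of squared norm
\begin{equation}\label{norm}
|I|\,\big(a_I^2+\av_{S_I}U_I^2\big),
\end{equation}
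where $\av_S$ denotes the average over $S$. The summary of $I=\{t\}$ is $(g_t,\{t\},0)$. As soon as all the children $I_0,\dots,I_{M-1}$ of a block $I$ of level $k$ have been read, their summaries are replaced by that of $I$, in two operations.
\begin{enumerate}
\item \emph{Comparison.} Put $a=(a_{I_0},\dots,a_{I_{M-1}})$ and let $a_I$ be the average of $a$. On $S^+=\bigcup_iS_{I_i}$ define
$$U^+(p)=U_{I_i}(p)+(Ha)_i,\qquad p\in S_{I_i}.$$
\item \emph{Thinning.} If $k\le r$, put $S_I=S^+$. If $k>r$, each of the $K$ sub-blocks of $I$ of level $k-r$ contains $M$ points of $S^+$. Keep one of them, uniformly and independently, and let $S_I$ be the set of kept points. In both cases put
$$U_I=U^+|_{S_I}-\av_{S_I}U^+ .$$
\end{enumerate}
At the end, with $I=\{1,\dots,N\}$, the scheme outputs $\sqrt{N/|S_I|}\;U_I(j)$ with label $j$, for each $j\in S_I$. There is no other output.

\medskip\noindent{\bf Scheme B (incoherent comparisons).}
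Let $L\ge0$. The \emph{normalized sum} of a set $J$ is $|J|^{-1/2}\sum_{t\in J}g_t$. For each level $k\ge1$, the scheme stores the normalized sum $z$ of the union of the children already read in the current block of level $k$. Suppose that $i\ge1$ children have been read and that the next one is completed, with normalized sum $z'$. The scheme replaces $z$ by $(\sqrt i\,z+z')/\sqrt{i+1}$. It outputs $(z-\sqrt i\,z')/\sqrt{i+1}$, labelled by the last position of the first $i$ children. When a block is complete, its normalized sum is moved to the next level. At the end, the normalized sum of $\{1,\dots,N\}$ is output with label $N$.

\begin{rem}
Without thinning, Scheme A is an $M$-adic Haar shift, in the spirit of Petermichl's model of the Hilbert transform \cite{Pet}. Merging and reducing summaries along a tree is a standard device for data streams \cite{BS,KLL}. The outputs of Scheme B are the recursive residuals of Brown {\it et al.} \cite{BDE}, computed at each scale.
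\end{rem}

\section{Main results}

\subsection{The trade-off for a finite stream}

\begin{Theo}\label{th1}
Let $\Lambda=\log_2\big(2\min\{n,1/\eps\}\big)$. For all $n\ge2$, $c\in(0,1)$ and $D\ge1$,
$$\frac12\Big(\frac1n+10^{-6}\,\eps\min\{D,\Lambda^2\}\Big)\ \le\ P_D(n,c)\ \le\ \frac4n+20\,\eps\min\{D,\Lambda^2\}.$$
\end{Theo}

The upper bound holds for every procedure in the class, however it adapts to its outcomes. We have not tried to optimize the constants.

\subsection{The asymptotics for a weak change}

We now let $n\to\infty$ and then $c\to1$. Recall that $\ell=\log(1/\eps)$.

\begin{Theo}\label{th2}
Let $D=D(c)$ and $c\to1$.
\begin{enumerate}
\item[(i)] $\overline p_D(c)/p_\infty(c)\to0$ if and only if $D/\ell^2\to0$.
\item[(ii)] If $D/\ell^2\to\infty$, then $\underline p_D(c)/p_\infty(c)\to1$.
\end{enumerate}
\end{Theo}

For $\eta\in(0,1)$, let $q_\eta(c)$ be the smallest number $q$ of memory qubits such that $\underline p_{2^q}(c)\ge\eta\,p_\infty(c)$.

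\begin{cor}\label{cor1}
For each $\eta\in(0,1)$, as $c\to1$,
$$q_\eta(c)=2\log_2\log\frac1{1-c^2}+O_\eta(1).$$
\end{cor}

For a memory of fixed size the constants can be made much more precise.

\begin{Theo}\label{th3}
There is a universal constant $C$ such that, for every $D\ge1$,
$$D\ \le\ \liminf_{c\to1}\frac{\underline p_D(c)}{1-c^2}\ \le\ \limsup_{c\to1}\frac{\overline p_D(c)}{1-c^2}\ \le\ 2D+C\,D^{2/3}.$$
\end{Theo}

\begin{rem}
1) Theorem \ref{th3} and (\ref{coll}) show that no memory of fixed size retains a positive fraction of the collective optimum as $c\to1$.\\
2) We do not determine the exact constant between $D$ and $2D$. Our upper bounds in terms of $D$ concern one pass over the stream, and do not cover detectors that return to earlier particles.
\end{rem}

\section{Some comparisons}

Table \ref{tab} collects the performances for a long stream and a weak change. All its entries are proved, here or in the cited papers; none comes from a simulation.

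\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|}
\hline
Procedure & Memory dimension & Success probability\\
\hline\hline
Fixed basis \cite{S16} & $1$ & $\eps$\\
Collective \cite{S16}, run as in \cite{BCZ} & $n$ & $\sim\eps\ell^2/\pi^2$\\
\hline
Scheme B & $D$ fixed & $\ge(D-o(1))\,\eps$\\
Scheme A & $D$ large & $\gtrsim\eps\min\{D,\ell^2\}$\\
Scheme A & $D/\ell^2\to\infty$ & $\sim\eps\ell^2/\pi^2$\\
\hline
Any procedure & $D$ & $\le20\,D\,\eps$\\
\hline
\end{tabular}
\caption{{\footnotesize Limiting probability of success as $n\to\infty$, in the regime $c\to1$.}}\label{tab}
\end{table}

The two schemes use their memory differently. Scheme B spends one dimension per scale and adds the \emph{probabilities} obtained at the different scales. Only order $\ell$ scales are available, so it cannot gain more than a factor of order $\ell$. Scheme A spends order $L$ dimensions on each of $L$ scales and adds the \emph{amplitudes}. It gains order $L^2$ with order $L^2$ dimensions, and so keeps the linear rate until the collective value is reached. Compared with \cite{BCZ}, the number of qubits no longer depends on $n$, and it is doubly logarithmic in $1/\eps$.

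\section{Proofs of the main results}

\subsection{Some preliminary results}

We begin with the maximal inequality behind the upper bounds. It is a relative of the Doob inequality with matrix weights \cite{PPR}, which is derived from the embedding theorem of Culiuc and Treil \cite{CT}. The constant given for that theorem in \cite{KMR} is quadratic in the dimension. This would lose the factor $2$ in Corollary \ref{cor1}, so we give a direct argument. For a subset $Q$ of a finite set, $\|\cdot\|_Q$ denotes the norm of $\ell^2(Q)$.

\begin{lem}\label{max}
Let $\mathcal Q_0,\dots,\mathcal Q_m$ be partitions of a finite set $\Omega$, each refining the previous one. For each $i$ and each $Q\in\mathcal Q_i$, let $E_{i,Q}\subset\ell^2(Q)$ be a complex subspace of dimension at most $D$. Assume that restriction maps $E_{i,Q}$ into $E_{i+1,Q'}$ whenever $Q'\in\mathcal Q_{i+1}$ and $Q'\subset Q$. Let $f_0,\dots,f_m\in\ell^2(\Omega)$ satisfy, for $Q\in\mathcal Q_i$,
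$$f_i|_Q\in E_{i,Q},\qquad (f_{i+1}-f_i)|_Q\perp E_{i,Q}\quad(i<m).$$
Then
$$\sum_{\omega\in\Omega}\ \max_{0\le i\le m}|f_i(\omega)-f_m(\omega)|^2\le(2D+1)\sum_{i=0}^{m-1}\|f_{i+1}-f_i\|_\Omega^2 .$$
\end{lem}

\begin{dem}
For each $\omega$, let $h(\omega)$ be one of the numbers $f_i(\omega)-f_m(\omega)$ of largest modulus. For a function $g$ defined at $\omega$, put
$$[g]_\omega=2\re\big\{\overline{h(\omega)}\,(g(\omega)-f_m(\omega))\big\}.$$
Then $\max_i[f_i]_\omega=2|h(\omega)|^2$. For $Q\in\mathcal Q_i$ and a finite nonempty set $S\subset E_{i,Q}$, define
$$G_{i,Q}(S)=\sum_{\omega\in Q}\max\big\{[g]_\omega:\ g\in S\cup\{f_{i+1},\dots,f_m\}\big\}-\sum_{g\in S}\|g-f_i\|_Q^2 ,$$
and let $G_{i,Q}=\sup_SG_{i,Q}(S)$.

\emph{Step 1. For $i<m$, the supremum is attained by a set with at most $2D+1$ elements.}
Let $\Pi$ be the orthogonal projection of $\ell^2(Q)$ onto $E_{i,Q}$. To a family $J_1,\dots,J_p$ of $p\ge1$ disjoint, possibly empty, subsets of $Q$, with union $J$, associate the vectors $u_a=\Pi(h\one_{J_a})$ and the score
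$$\sum_{\omega\in Q\setminus J}\max_{i'>i}[f_{i'}]_\omega+\sum_{\omega\in J}[f_i]_\omega+\sum_{a=1}^p\|u_a\|_Q^2 .$$
For $v\in E_{i,Q}$ we have
\begin{equation}\label{cell}
\sum_{\omega\in J_a}[f_i+v]_\omega-\|v\|_Q^2=\sum_{\omega\in J_a}[f_i]_\omega+\|u_a\|_Q^2-\|v-u_a\|_Q^2 .
\end{equation}
Given $S=\{g_1,\dots,g_p\}$, assign each $\omega$ to one function attaining the maximum in $G_{i,Q}(S)$, and let $J_a$ be the set of points assigned to $g_a$. By (\ref{cell}), $G_{i,Q}(S)$ is at most the score of this family. Conversely, for any family, (\ref{cell}) shows that the set $S=\{f_i|_Q+u_a:\ 1\le a\le p\}$ has $G_{i,Q}(S)$ at least equal to the score. The score takes finitely many values, so $G_{i,Q}$ is the largest score.

Take a family of largest score with $p$ as small as possible. Replacing two sets $J_a$ and $J_b$ by their union changes the score by $2\re\langle u_a,u_b\rangle$. By the choice of the family, $\re\langle u_a,u_b\rangle<0$ for all $a\ne b$. A Euclidean space of dimension $d$ contains at most $d+1$ vectors with pairwise negative inner products. Since $E_{i,Q}$ has real dimension at most $2D$, we get $p\le2D+1$.

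\emph{Step 2. Recursion.}
Let $i<m$, and let $S$ be an optimal set given by Step 1. For $g\in S$, the orthogonality assumption gives
$$\|g-f_{i+1}\|_Q^2=\|g-f_i\|_Q^2+\|f_{i+1}-f_i\|_Q^2 .$$
On each $Q'\in\mathcal Q_{i+1}$ contained in $Q$, use the set formed by the restrictions of the elements of $S$ and of $f_{i+1}$. It is contained in $E_{i+1,Q'}$. The pointwise maxima are unchanged, and $f_{i+1}$ adds nothing to the penalty. Hence
$$G_{i,Q}\le\sum_{Q'\subset Q}G_{i+1,Q'}+(2D+1)\|f_{i+1}-f_i\|_Q^2 .$$

\emph{Step 3. Conclusion.}
Since $[g]_\omega\le|h(\omega)|^2+|g(\omega)-f_m(\omega)|^2$, we have $G_{m,Q}\le\|h\|_Q^2$. Taking $S=\{f_0|_Q\}$ gives $G_{0,Q}\ge2\|h\|_Q^2$. Summing the recursion over $Q$ and $i$, we obtain
$$2\|h\|_\Omega^2\le\|h\|_\Omega^2+(2D+1)\sum_{i<m}\|f_{i+1}-f_i\|_\Omega^2 ,$$
which is the assertion.
\end{dem}

Now fix a procedure with memory $D$. Adding information to the record cannot lower the best probability of success. We may therefore assume that the initial memory state $v_0$ is pure, that each outcome has a single Kraus operator, and that the final measurement has elements of rank one.

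Let $\Omega$ be the set of complete records. We identify a record $Q$ of the first $t$ steps with the set of its completions. Composing the later Kraus operators with the final measurement defines a map
$$R_Q:\ \C^D\otimes(\C^2)^{\otimes(n-t)}\longrightarrow\ell^2(Q).$$
It is an isometry, by the completeness relations. Let $F_j=R_\emptyset(v_0\otimes\psi_j)$. Under $\psi_j$ the record $\omega$ has probability $|F_j(\omega)|^2$. So the probability of success is at most
\begin{equation}\label{succ}
\frac1n\sum_{\omega\in\Omega}\ \max_{0\le j\le n-1}|F_j(\omega)|^2 .
\end{equation}

\begin{lem}\label{block}
Let $0\le a\le a+m\le n-1$ and $X=\sum_\omega\max_{a\le j\le a+m}|F_j(\omega)|^2$. Then
\begin{equation}\label{b1}
\sqrt X\le c^{-m}+\sqrt{(2D+1)(c^{-2m}-1)},
\end{equation}
and, if $m\ge1$,
\begin{equation}\label{b2}
\sqrt X\le1+\log_2(2m)\,\sqrt{c^{-2m}-1}.
\end{equation}
\end{lem}

\begin{dem}
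Put $f_i=c^{-i}F_{a+i}$, so that $|F_{a+i}|\le|f_i|$. Since $\langle F_j,F_{j'}\rangle=c^{|j-j'|}$, we have $\langle f_i,f_{i'}\rangle=c^{-2\min\{i,i'\}}$. Thus the increments $f_{i+1}-f_i$ are orthogonal, and their squared norms add up to $c^{-2m}-1$.

Let $\mathcal Q_i$ be the partition of $\Omega$ by the record of the first $t=a+i$ steps. For $Q\in\mathcal Q_i$ put
$$E_{i,Q}=R_Q\big(\C^D\otimes\ket\phi^{\otimes(n-t)}\big).$$
These spaces have dimension $D$. They are compatible with restriction, because a Kraus operator of step $t+1$ maps $v\otimes\ket\phi$ into $\C^D$. Let $x_Q\in\C^D$ be the unnormalized memory vector produced along $Q$ by $t$ particles in the state $\ket0$. Then
\begin{align*}
F_t|_Q&=R_Q\big(x_Q\otimes\ket\phi^{\otimes(n-t)}\big)\in E_{i,Q},\\
(F_{t+1}-cF_t)|_Q&=\sqrt\eps\,R_Q\big(x_Q\otimes\ket\chi\otimes\ket\phi^{\otimes(n-t-1)}\big)\qquad(i<m).
\end{align*}
The second vector is orthogonal to $E_{i,Q}$, since $R_Q$ is an isometry. So Lemma \ref{max} applies. The inequality (\ref{b1}) follows from $|f_i|\le|f_m|+|f_i-f_m|$ and $\|f_m\|=c^{-m}$.

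The inequality (\ref{b2}) is the Rademacher--Menshov argument \cite{KS}. Put $\lambda=\lfloor\log_2m\rfloor+1$. For a dyadic interval $J\subset\{1,\dots,m\}$ let $d_J=\sum_{i\in J}(f_i-f_{i-1})$. Each $f_i-f_0$ is a sum of at most $\lambda$ distinct functions $d_J$, so $\max_i|f_i-f_0|^2\le\lambda\sum_J|d_J|^2$. Each index lies in at most $\lambda$ intervals, so $\sum_J\|d_J\|^2\le\lambda(c^{-2m}-1)$. We conclude with $\|f_0\|=1$.
\end{dem}

The next three lemmas give the lower bounds.

\begin{lem}\label{lift}
Suppose that a linear scheme has length $N\le n-1$, width $w\le D-1$ and gain $\Gamma$. Then
$$P_D(n,c)\ge\frac Nn\Big\lfloor\frac{n-1}N\Big\rfloor\ \eps\,c^{2(N-1)}\,\Gamma .$$
\end{lem}

\begin{dem}
We use the memory $\C e\oplus\C^w$, where $e$ is a unit vector. Define a contraction $W$ from $(\C e\oplus\C^w)\otimes\C^2$ to $\C e\oplus\C^w\oplus\C$ by
$$e\otimes\ket\phi\mapsto(e,0,0),\qquad v\otimes\ket\phi\mapsto(0,v,0),\qquad e\otimes\ket\chi\mapsto(0,0,1),\qquad v\otimes\ket\chi\mapsto0,$$
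for $v\in\C^w$. With $\theta=\sqrt\eps/c$, it satisfies
\begin{equation}\label{W}
W\big((e+v)\otimes\ket0\big)=c\,(e,v,\theta),\qquad W\big((e+v)\otimes\ket\phi\big)=(e,v,0).
\end{equation}

Cut the stream into $b=\lfloor(n-1)/N\rfloor$ consecutive segments of length $N$, and ignore the remaining particles. Prepare $e$ at the beginning of each segment. At step $t$ of a segment, let $\pi_y$ be the conditional probability of $y_t=y$, and let $T^y$ and $O^y$ be the corresponding maps, extended to complex vectors. Apply $W$, followed by the instrument with the outcomes
\begin{align*}
(y,\text{continue}):&\qquad(\alpha e,v,g)\mapsto\sqrt{\pi_y}\,\big(\alpha e+T^y(v,g)\big),\\
(y,\text{announce }j):&\qquad(\alpha e,v,g)\mapsto\sqrt{\pi_y}\;O^y(v,g)(j)\;e .
\end{align*}
By (\ref{contr}), the resulting Kraus operators $A$ satisfy $\sum A^*A\le I$. We complete them to an instrument with failure outcomes. After an announcement or a failure, the rest of the segment is ignored. The final guess is the position in the stream of the last announcement, and it is arbitrary if there is none.

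Suppose that the first $j$ particles of a segment are in the state $\ket0$ and the others in the state $\ket\phi$, with $0\le j\le N$. Let $v_t$ and $o_t$ be the values of the scheme for the input $\one_{\{t\le j\}}$. By (\ref{W}) and induction, the unnormalized memory vector after the outcomes $(y_1,\text{continue}),\dots,(y_t,\text{continue})$ is
$$\sqrt{\mathbb P(y_1,\dots,y_t)}\ c^{\min\{t,j\}}\,(e+\theta v_t).$$
For $j\ge1$, the label $j$ is therefore announced at step $t$ with probability $c^{2\min\{t,j\}}\theta^2\,\E\,o_t(j)^2$. These events are disjoint, and their total probability is at least $\eps c^{2(N-1)}\sigma_j$. For $j=0$ all the outputs vanish and nothing is announced.

Under a state (\ref{model}) with index in $\{1,\dots,bN\}$, the segments after the one containing this index thus make no announcement. The earlier segments have no influence on the later ones. Summing over the $bN$ indices gives the result.
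\end{dem}

\begin{lem}\label{A}
Scheme A is a linear scheme of width $(M-1)LK$. If $K\ge4L$, its gain satisfies
$$\Gamma\ge\Big(L\mu_M-\frac{4\sqrt M\,L^2}{K}\Big)_+^2,\qquad\text{where }\ \mu_M=\frac1M\sum_{1\le p<M/2}\cot\frac{\pi p}M .$$
Moreover $\mu_4=1/4$, and $\mu_M\ge\pi^{-1}\log(M/\pi)$.
\end{lem}

\begin{dem}
\emph{Width and contraction.} Between two steps the scheme holds at most $M-1$ summaries of each level $0,\dots,L-1$. A pair $(a_I,U_I)$ lies in a space of dimension $|S_I|\le K$, because $U_I$ has zero sum. This gives the width.

In a comparison, each $U_{I_i}$ has zero sum and $\|Ha\|^2\le\|a\|^2-Ma_I^2$. Hence
$$a_I^2+\av_{S^+}(U^+)^2=a_I^2+\frac1M\sum_i\Big(\av_{S_{I_i}}U_{I_i}^2+(Ha)_i^2\Big)\le\frac1M\sum_i\Big(a_{I_i}^2+\av_{S_{I_i}}U_{I_i}^2\Big).$$
So the comparison does not increase the total of the squared norms (\ref{norm}). In a thinning, the conditional expectation of $\av_{S_I}(U^+)^2$ is $\av_{S^+}(U^+)^2$, and subtracting the average can only decrease this quantity. The final outputs have squared norm $N\av_{S_I}U_I^2$. Each step of the scheme is a composition of such operations, so (\ref{contr}) holds.

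\emph{The output for a given change point.} Fix $j$ and take the input $\one_{\{t\le j\}}$. Let $I^k$ be the block of level $k$ containing $j$. Write $U_k$ and $U_k^+$ for the functions attached to it, and $i_k\in\{0,\dots,M-1\}$ for the rank of $I^{k-1}$ among the children of $I^k$. Let $\mathcal S$ be the event $j\in S_{I^L}$. It has probability $|S_{I^L}|/N$, so
\begin{equation}\label{sigma}
\sigma_j=\E\big[U_L(j)^2\ \big|\ \mathcal S\big].
\end{equation}
From now on we work on $\mathcal S$, where $j\in S_{I^k}$ for every $k$.

On a block which does not contain $j$ the input is constant, so its function $U$ vanishes. In the comparison for $I^k$, the vector $a$ has the entries $1$ before the position $i_k$, an entry in $(0,1]$ at this position, and the entries $0$ after it. Since $\kappa(0)=0$,
$$(Ha)_{i_k}=\gamma(i_k),\quad\text{where }\ \gamma(i):=\sum_{x=1}^{i}\kappa(x),$$
and $\max_i|(Ha)_i|\le\|a\|\le\sqrt M$. With $\nu_k=\av_{S_{I^k}}U_k^+$, we obtain
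\begin{equation}\label{rec}
U_L(j)=\sum_{k=1}^L\gamma(i_k)-\sum_{k=1}^L\nu_k .
\end{equation}

\emph{The cost of thinning.} We claim that $U_k^+$ and $U_k$ are constant on the marked points of any sub-block $J\subset I^k$ which does not contain $j$. Indeed, such a $J$ lies in one child of $I^k$. The function of this child is zero, or it is $U_{k-1}$, which is constant on the marked points of $J$ by induction. The comparison and the thinning only add constants on this child.

The function $U_k^+$ has zero sum on $S^+$, so $\nu_k=0$ for $k\le r$. Let $k>r$. The averages of $U^+_k$ on the $K$ groups of $M$ points used in the thinning add up to zero. By the claim, in each group other than that of $j$, the kept value equals the group average. In the group of $j$ the kept value is $U_k^+(j)$. Therefore
$$|\nu_k|\le\frac2K\,\beta_k,\qquad\text{where }\ \beta_k:=\max|U_k^+| .$$
It follows that $\beta_1\le\sqrt M$ and $\beta_{k+1}\le(1+2/K)\beta_k+\sqrt M$. Since $K\ge4L$, we have $(1+2/K)^L\le e^{1/2}<2$, and so $\beta_k\le2k\sqrt M$. Thus
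$$\sum_{k=1}^L|\nu_k|\le\frac{2\sqrt M\,L(L+1)}K\le\frac{4\sqrt M\,L^2}K .$$
With (\ref{sigma}) and (\ref{rec}), this gives
\begin{equation}\label{sj}
\sigma_j\ge\Big(\sum_{k=1}^L\gamma(i_k)-\frac{4\sqrt M\,L^2}K\Big)_+^2 .
\end{equation}

\emph{Averaging over $j$.} When $j$ is uniform on $\{1,\dots,N\}$, each $i_k$ is uniform on $\{0,\dots,M-1\}$. For $\zeta=e^{2\pi\mathrm ip/M}\ne1$ one has $\sum_{x=1}^{M-1}(M-x)\zeta^x=M\zeta/(1-\zeta)$, whose imaginary part is $\frac M2\cot(\pi p/M)$. Hence
$$\frac1M\sum_{i=0}^{M-1}\gamma(i)=\frac1M\sum_{x=1}^{M-1}(M-x)\kappa(x)=\mu_M .$$
The bound on $\Gamma$ follows from (\ref{sj}) and the convexity of $x\mapsto x_+^2$.

Finally $\mu_4=\frac14\cot\frac\pi4=\frac14$. The cotangent is nonnegative and decreasing on $(0,\pi/2]$, so
$$\mu_M\ge\frac1M\int_1^{M/2}\cot\frac{\pi x}M\,dx=\frac1\pi\log\frac1{\sin(\pi/M)}\ge\frac1\pi\log\frac M\pi .$$
\end{dem}

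\begin{lem}\label{B}
Scheme B is a linear scheme of width $L$, and its gain satisfies
$$\Gamma\ge1+\frac LM\sum_{i=1}^{M-1}\frac i{i+1}.$$
\end{lem}

\begin{dem}
The scheme stores one number per level and only applies orthogonal maps, so (\ref{contr}) holds. Consider a block of level $k\ge1$ and $1\le i\le M-1$, and let $j$ be the last position of its first $i$ children. For the input $\one_{\{t\le j\}}$, the update at the end of the next child has $z=\sqrt{iM^{k-1}}$ and $z'=0$. It contributes $M^{k-1}i/(i+1)$ to $\sigma_j$. There are $N/M^k$ blocks of level $k$. The last output contributes $N$ to $\sigma_N$. Adding these contributions and dividing by $N$ gives the result.
\end{dem}

\subsection{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

\noindent{\bf Proof of Theorem \ref{th1}.}
\emph{Upper bound.} Cut $\{0,\dots,n-1\}$ into consecutive intervals of $\lfloor1/(2\eps)\rfloor+1$ points, the last one being possibly shorter. There are at most $1+2\eps n$ of them. For an interval of $m+1$ points we have $m\eps\le1/2$, and so
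$$c^{-2m}\le\frac1{1-m\eps}\le1+2m\eps\le2 .$$
Also $\log_2(2m)\le\Lambda$ when $m\ge1$. By Lemma \ref{block}, the quantity $X$ of this interval satisfies
$$X\le4+4(2D+1)m\eps\qquad\text{and}\qquad X\le2+4\Lambda^2m\eps ,$$
the case $m=0$ being trivial. The values of $m$ add up to at most $n$. Summing over the intervals in (\ref{succ}), we get
$$P_D(n,c)\le\frac4n+(8D+12)\eps\qquad\text{and}\qquad P_D(n,c)\le\frac2n+(4\Lambda^2+4)\eps .$$
Since $D\ge1$ and $\Lambda\ge1$, the upper bound follows.

\emph{Lower bound.} By (\ref{basic}), it is enough to prove $P_D(n,c)\ge10^{-6}\eps\min\{D,\Lambda^2\}$. If $D<768$ or $\Lambda<4$, this follows from (\ref{basic}) again. Otherwise put
$$L=\Big\lfloor\min\Big\{\sqrt{D/768},\ (\Lambda-2)/2\Big\}\Big\rfloor\ge1 .$$
Then $L^2\ge\min\{D,\Lambda^2\}/3072$. Use Scheme A with $M=4$, and with $K$ the power of $4$ such that $64L\le K<256L$. Its width is $3LK\le768L^2-1\le D-1$, and Lemma \ref{A} gives $\Gamma\ge(L/4-L/8)^2=L^2/64$.

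Its length satisfies $N=4^L\le\frac12\min\{n,1/\eps\}$. Hence $N\le n-1$, $N\lfloor(n-1)/N\rfloor\ge n/2$ and $c^{2(N-1)}\ge1-N\eps\ge1/2$. By Lemma \ref{lift},
$$P_D(n,c)\ge\frac{\eps L^2}{256}\ge10^{-6}\,\eps\min\{D,\Lambda^2\}.$$
\hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{th2} and Corollary \ref{cor1}.}
Let $n\to\infty$ in Theorem \ref{th1} and use (\ref{coll}). For $c$ close to $1$, both $\underline p_D/p_\infty$ and $\overline p_D/p_\infty$ are then comparable to $\min\{D/\ell^2,1\}$, with universal constants. This proves (i), and also the bound $q_\eta(c)\ge2\log_2\ell-O_\eta(1)$.

Fix $\eta\in(0,1)$. By Lemma \ref{A}, we can choose an integer $M\ge4$ and then a number $\rho\ge4$ such that
$$\frac{\mu_M-4\sqrt M/\rho}{\log M}>\frac{\sqrt\eta}{\pi}.$$
For $c$ close to $1$, use Scheme A with
$$L=\Big\lfloor\frac{\ell-\log\ell}{\log M}\Big\rfloor ,$$
and with $K$ the least power of $M$ which is at least $\rho L$. Then $L\sim\ell/\log M$ and $N\eps\le1/\ell$, so $c^{2(N-1)}\to1$. The required memory is
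$$(M-1)LK+1\le M^2\rho L^2\le M^2\rho\,\ell^2 .$$
For every $D\ge M^2\rho\,\ell^2$, Lemmas \ref{lift} and \ref{A} give, after letting $n\to\infty$,
$$\underline p_D(c)\ge\eps\,c^{2(N-1)}L^2\Big(\mu_M-\frac{4\sqrt M}\rho\Big)^2 .$$
By (\ref{coll}) and the choice of $M$ and $\rho$, the right-hand side exceeds $\eta\,p_\infty(c)$ when $c$ is close enough to $1$. Thus $q_\eta(c)\le2\log_2\ell+O_\eta(1)$, which completes the proof of the corollary.

If $D/\ell^2\to\infty$, the condition $D\ge M^2\rho\,\ell^2$ eventually holds for each $\eta<1$. Since $\underline p_D\le p_\infty$, this proves (ii).
\hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{th3}.}
Use Scheme B with $L=D-1$ and $M$ fixed. Its length does not depend on $c$, so Lemmas \ref{lift} and \ref{B} give
$$\liminf_{c\to1}\frac{\underline p_D(c)}\eps\ge1+\frac{D-1}M\sum_{i=1}^{M-1}\frac i{i+1}.$$
The right-hand side tends to $D$ as $M\to\infty$.

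For the upper bound, let $\tau=D^{-1/3}$ and $m=\lfloor\tau/\eps\rfloor$. Cut $\{0,\dots,n-1\}$ into intervals of $m+1$ points, the last one being possibly shorter. By (\ref{succ}) and (\ref{b1}),
$$\overline p_D(c)\le\frac1{m+1}\Big(c^{-m}+\sqrt{(2D+1)(c^{-2m}-1)}\Big)^2 .$$
As $c\to1$ we have $c^{-2m}\to e^\tau$ and $(m+1)\eps\to\tau$. Therefore
\begin{align*}
\limsup_{c\to1}\frac{\overline p_D(c)}\eps&\le\frac1\tau\Big(e^{\tau/2}+\sqrt{(2D+1)(e^\tau-1)}\Big)^2\\
&=2D+O\big(D\tau+\sqrt{D/\tau}+1/\tau\big)=2D+O(D^{2/3}).
\end{align*}
\hfill$\square$

\end{document}
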